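\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\subjclass[2020]{42B15, 42B20, 42B25}
\keywords{Sparse domination, Fourier multipliers, square functions}

\begin{document}

\title[Endpoint sparse bounds via square functions]
{Endpoint sparse bounds for Fourier multipliers via local square functions}
\author{Claude}
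\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the endpoint sparse domination theorems of Beltran,
Roos and Seeger for Fourier multipliers with scale invariant Besov regularity.
One stopping time for a pair of local square functions takes the place of the
iterated atomic and Calder\'on--Zygmund decompositions. The argument also
weakens the hypotheses in two of the three theorems.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the three main theorems of
Beltran, Roos and Seeger \cite{BRS}. These theorems provide sparse bounds for
Fourier multipliers at the critical regularity, and they are the source of the
optimal bounds for oscillatory multipliers in that paper. We obtain them from
Theorems \ref{thm:small} and \ref{thm:large} below, which are somewhat stronger.

\subsection{Background and notation}
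Dyadic lattices are understood in the sense of Lerner and Nazarov
\cite[\S2]{LN}; in particular, finitely many cubes of a lattice always have a
common ancestor. We write $\inn fg=\int fg$ and
$\jp f_{Q,p}=|Q|^{-1/p}\|f\|_{L^p(Q)}$. Fix $\gamma\in(0,1)$. A family $\fS$ of
cubes is \emph{$\gamma$-sparse} if its members $S$ contain pairwise disjoint
measurable sets of measure at least $\gamma|S|$. Put
\[
\Lambda^*_{p_1,p_2}(f,g)=\sup_{\fS}\sum_{S\in\fS}|S|\,\jp f_{S,p_1}\jp g_{S,p_2},
\]
where $\fS$ runs over the $\gamma$-sparse subfamilies of dyadic
lattices.\footnote{The lattice may vary with $\fS$, as is made explicit in
\cite[\S1.2]{BRS-BR}; we shall need only $3^d$ fixed lattices. The wording of
\cite[\S1.1]{BRS} fixes one lattice, but on that literal reading the theorems
would fail even for smooth multipliers, see \S\ref{sec:lattice}.}
The norm $\|T\|_{\Sp(p_1,p_2)}$ is the least $C$ such that
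$|\inn{Tf}g|\le C\Lambda^*_{p_1,p_2}(f,g)$ for all $f,g\in C_c^\infty(\R^d)$.

Let $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\ud x$. The operator with Fourier
multiplier $m$ is denoted by $m(D)$, and $\|m\|_{M^{r\to q}}$ is its
$L^r\to L^q$ norm.

\subsection{Localized Besov conditions: the main results}
Take $\Psi_0\in C_c^\infty(\{|x|<1/2\})$ equal to $1$ for $|x|\le1/4$, and let
$\Psi_\ell(x)=\Psi_0(2^{-\ell}x)-\Psi_0(2^{1-\ell}x)$ for $\ell\ge1$. Set
\[
\|h\|_{B^\alpha_u(M^{r\to q})}
=\Big(\sum_{\ell\ge0}\big[2^{\ell\alpha}\|h*\widehat{\Psi_\ell}\|_{M^{r\to q}}\big]^u\Big)^{1/u}.
\]
Fix any nonzero radial $\phi\in C_c^\infty(\{1/2<|\xi|<2\})$. All constants may
depend on $d$, $\gamma$ and $\phi$. We take $m\in L^\infty$, which is in any
case forced by the hypotheses (sum \eqref{eq:22} below in $\ell$).

\begin{thm}\label{thm:small}
If $1<p<r\le q\le2$, then
\[
\|m(D)\|_{\Sp(p,q')}\le C_{p,r}\,
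\sup_{t>0}\|\phi\, m(t\cdot)\|_{B_{r'}^{d(\frac1p-\frac1q)}(M^{r\to q})}.
\]
\end{thm}

\begin{thm}\label{thm:large}
If $1<p\le2\le q<\infty$, then
\[
\|m(D)\|_{\Sp(p,q')}\le C_{p,q}\,
\sup_{t>0}\|\phi\, m(t\cdot)\|_{B_1^{d(\frac1p-\frac1q)}(M^{p\to q})}.
\]
\end{thm}

\begin{remarks}
(i) Theorem 1.1 of \cite{BRS} is Theorem \ref{thm:small} with the larger $B_1$
norm in place of the $B_{r'}$ norm. Theorem 1.2 of \cite{BRS} is the case
$p<q=2$ of Theorem \ref{thm:large}. Theorem 1.3 of \cite{BRS} is the case
$p<2<q\le p'$, with the additional term
\begin{equation}\label{eq:extra}
\sup_{t>0}\|\phi\, m(t\cdot)\|_{B_1^{d(\frac1{q'}-\frac1r)}(M^{r\to r})},
\qquad q'<r\le2,
\end{equation}
on the right. This term can be infinite when Theorem \ref{thm:large} applies,
see \S\ref{sec:example}.

(ii) The proof in \cite{BRS} is an induction on the number of spatial scales.
Each step combines an atomic decomposition with a Calder\'on--Zygmund
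decomposition, and the argument also calls on the multiplier theorem of
\cite{Seeger} and the sparse theorem of \cite{BRS-memoir}. None of this is used
here. We quote only the Littlewood--Paley inequality, the Fefferman--Stein
maximal inequality and the three lattice theorem. The point is to stop on
averages of square functions rather than of $f$ and $g$. H\"older's inequality
then suffices for Theorem \ref{thm:large}, and Theorem \ref{thm:small} needs
only an $L^2$ estimate and some geometric series in addition.

(iii) Several ingredients come from earlier work. From \cite{BRS} (see also
\cite{Seeger}) we keep the decomposition in frequency and space, a square
function of Peetre type \cite{Peetre,FJ}, and the plan for $q\le2$ of treating a
good part in $L^2$ and a bad part by the gain from $r>p$. Localization to middle
thirds of cubes is used by Lacey \cite{Lacey}. Stopping on localized square
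functions appears in \cite{BB,BM}. Lemma \ref{lem:holder} plays the role of the
localized Carleson embeddings in \cite{CDO}; its proof divides by a power of the
square function, a device familiar from martingale theory \cite{Garsia}. Lemma
\ref{lem:sobolev} is a simple discrete case of Jawerth's embedding
\cite{Jawerth,Vybiral}, proved by a splitting in the manner of Hedberg
\cite{Hedberg}.
\end{remarks}

\subsection*{Structure of the paper}
Both theorems are reduced in \S\ref{sec:reduction} to an estimate on one cube.
The stopping time and two summation lemmata are in \S\ref{sec:stopping}, and the
estimate is proved in \S\ref{sec:proof}. In \S\ref{sec:aux} we construct an
auxiliary bump function and give the two examples mentioned above.

\section{Reduction to a local estimate}\label{sec:reduction}

We treat the two theorems together, putting $r=p$ in the case of Theorem
\ref{thm:large}. Let $\delta=d(\frac1p-\frac1r)$. By homogeneity we assume that
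the supremum on the right-hand side of the theorem is at most $1$. Fix
$f,g\in C_c^\infty$. For a cube $Q$ we let $2^{L(Q)}$ be its side length and
$Q^\circ$ the concentric cube with one third of that side length.

\subsection{Decomposition in frequency and space}
Choose a radial $\psi\in C_c^\infty$, supported in $\{|x|\le1/4\}$, with
$\int\psi=0$ and
\begin{equation}\label{eq:calderon}
c_\phi:=\int_0^\infty\phi(\xi/t)\,\widehat\psi(\xi/t)^4\,\frac{\mathrm dt}t\ne0
\qquad(\xi\ne0);
\end{equation}
see \S\ref{sec:bump}. By radial symmetry $c_\phi$ does not depend on $\xi$.
For $s\in[4,8]$ and $k\in\Z$ put
\[
t_k=2^ks,\qquad \psi_k(x)=t_k^d\psi(t_kx),\qquad P_kf=\psi_k*\psi_k*f,
\]
and let $T_k$ have the multiplier $\phi(\xi/t_k)m(\xi)$. By Plancherel's and
Fubini's theorems,
\[
c_\phi\inn{m(D)f}g=\int_4^8\sum_{k\in\Z}\inn{T_kP_kf}{P_kg}\,\frac{\mathrm ds}s .
\]
It is therefore enough to fix $s$ and prove, uniformly in $s$, that
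\begin{equation}\label{eq:goal}
\sum_{k\in\Z}|\inn{T_kP_kf}{P_kg}|\lesssim\Lambda^*_{p,q'}(f,g).
\end{equation}

Multiplying the convolution kernel of $T_k$ by $\Psi_\ell(t_kx)$ defines
operators $T_{k,\ell}$ with $T_k=\sum_{\ell\ge0}T_{k,\ell}$. The kernels of
$P_k$ and $T_{k,\ell}$ are both supported in $\{|x|\le2^{\ell-k}/8\}$. The
numbers
\[
a_{k,\ell}=2^{\ell d(\frac1p-\frac1q)}
\big\|[\phi\, m(t_k\cdot)]*\widehat{\Psi_\ell}\big\|_{M^{r\to q}}
\]
satisfy, for every $k$,
\begin{equation}\label{eq:a}
\sum_{\ell\ge0}a_{k,\ell}^{r'}\le1\quad\text{(Theorem \ref{thm:small})},\qquad
\sum_{\ell\ge0}a_{k,\ell}\le1\quad\text{(Theorem \ref{thm:large})}.
\end{equation}
Let $Q$ be any cube with $L(Q)=\ell-k$. The multiplier of $T_{k,\ell}$ is
$(2\pi)^{-d}([\phi\, m(t_k\cdot)]*\widehat{\Psi_\ell})(\xi/t_k)$, so rescaling
gives
\begin{equation}\label{eq:rq}
\|T_{k,\ell}\|_{L^r\to L^q}\lesssim a_{k,\ell}\,2^{-\ell\delta}\,|Q|^{\frac1q-\frac1r}.
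\end{equation}
Apply this to $e^{ix\cdot\xi}\one_Q(x)$. On $Q^\circ$ the modulus of the output
equals the modulus of the multiplier at $\xi$. Hence
\begin{equation}\label{eq:22}
\|T_{k,\ell}\|_{L^2\to L^2}\lesssim a_{k,\ell}\,2^{-\ell\delta}.
\end{equation}

\subsection{The local estimate}
The three lattice theorem \cite[Theorem 3.1]{LN} says that the triples of the
cubes of a dyadic lattice form a union of $3^d$ dyadic lattices. Starting from a
lattice with side lengths $2^j/3$, we get lattices $\fQ_1,\dots,\fQ_{3^d}$ with
the following property: for each $j\in\Z$, the cubes $Q^\circ$ with
$Q\in\bigcup_\nu\fQ_\nu$ and $L(Q)=j$ tile $\R^d$.

From now on, whenever a cube $Q$ and an index $k$ occur together,
\[
\ell=k+L(Q),\quad\text{and $k$ is restricted by }\ell\ge0.
\]
Define
\[
B_{Q,k}=\inn{T_{k,\ell}[\one_{Q^\circ}P_kf]}{P_kg}.
\]
By the support properties of the kernels,
$T_{k,\ell}[\one_{Q^\circ}P_kf]$ is supported in $Q$, and $B_{Q,k}$ depends only
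on the restrictions of $f$ and $g$ to $Q$. By the tiling property,
\begin{equation}\label{eq:tiling}
\sum_{k\in\Z}|\inn{T_kP_kf}{P_kg}|\le\sum_{\nu=1}^{3^d}\sum_{Q\in\fQ_\nu}\sum_k|B_{Q,k}|.
\end{equation}
We fix one lattice $\fQ_\nu$. In the rest of the proof, all cubes denoted by
$I$, $Q$, $R$, $S$ belong to it.

\begin{prop}\label{prop:local}
Every cube $S$ contains a family $\cI(S)$ of pairwise disjoint cubes of total
measure at most $(1-\gamma)|S|$ such that
\[
\sum_{Q\in\cG(S)}\sum_k|B_{Q,k}|\lesssim|S|\,\jp f_{S,p}\jp g_{S,q'}.
\]
Here $\cG(S)$ consists of the cubes $Q\subset S$ that are contained in no member
of $\cI(S)$.
\end{prop}

\begin{proof}[Proposition \ref{prop:local} implies Theorems \ref{thm:small} and \ref{thm:large}]
Given a cube $S_0$, let $\fS$ be the smallest family that contains $S_0$ and
includes $\cI(S)$ whenever it contains $S$. The sets $S\setminus\bigcup\cI(S)$
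show that $\fS$ is $\gamma$-sparse. Each $Q\subset S_0$ belongs to $\cG(S)$ for
the smallest $S\in\fS$ containing it. Thus
\[
\sum_{Q\subset S_0}\sum_k|B_{Q,k}|
\lesssim\sum_{S\in\fS}|S|\,\jp f_{S,p}\jp g_{S,q'}\le\Lambda^*_{p,q'}(f,g).
\]
Any finite set of cubes lies in some $S_0$, so the same bound holds for the sum
over all of $\fQ_\nu$. Now \eqref{eq:goal} follows from \eqref{eq:tiling}.
\end{proof}

\section{Square functions and stopping cubes}\label{sec:stopping}

Fix $S$. Replacing $f$ and $g$ by $f\one_S$ and $g\one_S$ does not change
$B_{Q,k}$ for $Q\subset S$, so we assume that they vanish outside $S$. Their
smoothness is no longer needed.

\subsection{The stopping time}
For $R\subset S$ with $L(R)=-k$ let $c_R=\sup_R|P_kf|$, and set
\[
F_k=\sum_{\substack{R\subset S\\L(R)=-k}}c_R\one_R,\qquad
F=\Big(\sum_{k\ge-L(S)}F_k^2\Big)^{1/2}.
\]
Define $G_k$ and $G$ from $g$ in the same way. Since $|\psi_k|\lesssim2^{kd}$,
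we have $c_R\lesssim\jp{\psi_k*f}_{3R,1}$. Hence $F_k\lesssim M[\psi_k*f]$,
where $M$ is the Hardy--Littlewood maximal operator. For $1<u<\infty$, the
Fefferman--Stein inequality \cite{FS} and the Littlewood--Paley inequality
\cite[Theorem 6.1.2]{Grafakos} give, in turn,
\[
\Big\|\Big(\sum_k(M[\psi_k*f])^2\Big)^{1/2}\Big\|_u
\lesssim\Big\|\Big(\sum_k|\psi_k*f|^2\Big)^{1/2}\Big\|_u\lesssim\|f\|_u.
\]
The constants are independent of $s$ by dilation, and they are locally bounded
in $u$. Therefore
\[
\jp F_{S,p}\lesssim\jp f_{S,p},\qquad\jp G_{S,q'}\lesssim\jp g_{S,q'}.
\]
If $F$ or $G$ is zero, then $B_{Q,k}=0$ for $Q\subset S$, and we take
$\cI(S)=\emptyset$. Otherwise we normalize $f$ and $g$ so that
$\jp F_{S,p}=\jp G_{S,q'}=1$.

Let $\lambda=2/(1-\gamma)$, and let $\cI=\cI(S)$ consist of the maximal cubes
$I\subset S$ for which $\jp F_{I,p}>\lambda$ or $\jp G_{I,q'}>\lambda$. Then
\[
\sum_{I\in\cI}|I|\le\lambda^{-1}\int_S(F^p+G^{q'})=(1-\gamma)|S|.
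\]
The parent of each $I\in\cI$ belongs to $\cG=\cG(S)$. Thus
\begin{equation}\label{eq:stop}
\jp F_{Q,p}\le\lambda,\quad\jp G_{Q,q'}\le\lambda\quad(Q\in\cG),
\qquad\jp F_{I,p}\le2^d\lambda\quad(I\in\cI).
\end{equation}
Proposition \ref{prop:local} will follow once we show that
\begin{equation}\label{eq:target}
\sum_{Q\in\cG}\sum_k|B_{Q,k}|\lesssim|S|.
\end{equation}

\subsection{Two summation lemmata}

\begin{lem}\label{lem:holder}
Let $(H_k,H,u)$ be either $(F_k,F,p)$ or $(G_k,G,q')$, and let
$\sigma\ge\max\{u,2\}$. If $b_{k,\ell}\ge0$ and $\sum_{\ell\ge0}b_{k,\ell}\le1$
for every $k$, then
\[
\sum_{Q\in\cG}\sum_kb_{k,\ell}\,|Q|\,\jp{H_k}_{Q,u}^\sigma\le\lambda^{\sigma-u}|S|.
\]
\end{lem}

\begin{proof}
On the set where $H>0$ write
$H_k^u=(H_k^\sigma H^{u-\sigma})^{u/\sigma}(H^u)^{1-u/\sigma}$; elsewhere we read
$H_k^\sigma H^{u-\sigma}$ as $0$. For $Q\in\cG$, H\"older's inequality and
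\eqref{eq:stop} give
\[
|Q|\,\jp{H_k}_{Q,u}^\sigma
\le\jp H_{Q,u}^{\sigma-u}\int_QH_k^\sigma H^{u-\sigma}
\le\lambda^{\sigma-u}\int_QH_k^\sigma H^{u-\sigma}.
\]
For fixed $k$ and $\ell$ the cubes $Q$ are disjoint. Summing in $Q$, then in
$\ell$, and then in $k$, we bound the left-hand side of the lemma by
\[
\lambda^{\sigma-u}\int_SH^{u-\sigma}\sum_kH_k^\sigma
\le\lambda^{\sigma-u}\int_SH^u=\lambda^{\sigma-u}|S|.
\]
Here $\sum_kH_k^\sigma\le H^\sigma$ because $\sigma\ge2$.
\end{proof}

\begin{lem}\label{lem:sobolev}
If $r>p$, then for every cube $I\subset S$,
\[
\sum_{R\subset I}|R|^{r/p}c_R^r\lesssim\|F\|_{L^p(I)}^r.
\]
\end{lem}

\begin{proof}
By homogeneity we may assume $\|F\|_{L^p(I)}=1$. As $c_R\le F$ on $R$, we also
have $c_R\le|R|^{-1/p}$. The sum is therefore at most
\[
\int_I\sum_{R:\,x\in R}\min\big\{|R|^{\frac rp-1}F(x)^r,\ |R|^{-1}\big\}\ud x.
\]
Use the first entry when $|R|\le F(x)^{-p}$ and the second otherwise. Each of
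the two resulting geometric series is $O(F(x)^p)$, so the integral is $O(1)$.
\end{proof}

\section{Proof of the local estimate}\label{sec:proof}

\subsection{The case $q\ge2$: Theorem \ref{thm:large}}
Here $r=p$ and $\delta=0$, so \eqref{eq:rq} gives
\[
|B_{Q,k}|\lesssim a_{k,\ell}\,|Q|\,\jp{F_k}_{Q,p}\jp{G_k}_{Q,q'}.
\]
By the Cauchy--Schwarz inequality the left-hand side of \eqref{eq:target} is at
most a constant times
\[
\Big(\sum_{Q\in\cG}\sum_ka_{k,\ell}|Q|\jp{F_k}_{Q,p}^2\Big)^{1/2}
\Big(\sum_{Q\in\cG}\sum_ka_{k,\ell}|Q|\jp{G_k}_{Q,q'}^2\Big)^{1/2}.
\]
Since $p,q'\le2$, Lemma \ref{lem:holder} with $\sigma=2$ and \eqref{eq:a} show
that both factors are $O(|S|^{1/2})$. \qed

\subsection{The case $q\le2$: Theorem \ref{thm:small}}
Now $\delta>0$ and $2\le q'\le r'$. Let $E_k$ be the union of the cubes
$R\in\cG$ with $L(R)=-k$. In the definition of $B_{Q,k}$ split $Q^\circ$ into
$Q^\circ\cap E_k$ and $Q^\circ\setminus E_k$. On the first piece use
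\eqref{eq:22} and $a_{k,\ell}\le1$; on the second use \eqref{eq:rq}. This bounds
the left-hand side of \eqref{eq:target} by a constant times
$\Sigma_1+\Sigma_2$, where
\begin{align*}
\Sigma_1&=\sum_{Q\in\cG}\sum_k2^{-\ell\delta}\,\|F_k\one_{E_k}\|_{L^2(Q)}\|G_k\|_{L^2(Q)},\\
\Sigma_2&=\sum_{Q\in\cG}\sum_ka_{k,\ell}\,|Q|\,w_{Q,k}\,\jp{G_k}_{Q,q'},
\qquad w_{Q,k}=2^{-\ell\delta}\jp{F_k\one_{S\setminus E_k}}_{Q,r}.
\end{align*}

\subsubsection*{The good part}
For each fixed $\ell$ apply the Cauchy--Schwarz inequality in $Q$ and $k$. Then
\[
\Sigma_1\le\sum_{\ell\ge0}2^{-\ell\delta}
\Big(\sum_k\|F_k\one_{E_k}\|_2^2\Big)^{1/2}\|G\|_2.
\]
We have $\|G\|_2\le|S|^{1/2}$ because $q'\ge2$. Moreover,
\[
\sum_k\|F_k\one_{E_k}\|_2^2=\sum_{R\in\cG}|R|\,c_R^2\lesssim|S|,
\]
by Lemma \ref{lem:holder} for $F$ with $\sigma=2$, $b_{k,0}=1$ and
$b_{k,\ell}=0$ for $\ell>0$. Hence $\Sigma_1\lesssim|S|$.

\subsubsection*{The bad part}
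By H\"older's inequality,
\begin{equation}\label{eq:bad}
\Sigma_2\le\Big(\sum_{Q\in\cG}\sum_k|Q|\,w_{Q,k}^r\Big)^{1/r}
\Big(\sum_{Q\in\cG}\sum_ka_{k,\ell}^{r'}|Q|\jp{G_k}_{Q,q'}^{r'}\Big)^{1/r'}.
\end{equation}
The second factor is $O(|S|^{1/r'})$, by \eqref{eq:a} and Lemma
\ref{lem:holder} with $\sigma=r'$. For the first factor, note that
$2^{-\ell\delta r}=(|R|/|Q|)^{r/p-1}$ when $L(R)=-k$. Thus
\[
\sum_k|Q|\,w_{Q,k}^r=|Q|^{1-\frac rp}\sum_{\substack{R\subset Q\\R\notin\cG}}|R|^{r/p}c_R^r .
\]
Each $R$ in this sum lies in a unique $I\in\cI$, and $Q\supset I$ because
$Q\in\cG$. Summing a geometric series over the ancestors $Q$ of $I$, and then
using Lemma \ref{lem:sobolev} and \eqref{eq:stop}, we obtain
\[
\sum_{Q\in\cG}\sum_k|Q|\,w_{Q,k}^r
\lesssim\sum_{I\in\cI}|I|^{1-\frac rp}\sum_{R\subset I}|R|^{r/p}c_R^r
\lesssim\sum_{I\in\cI}|I|\,\jp F_{I,p}^r\lesssim|S|.
\]
So \eqref{eq:bad} gives $\Sigma_2\lesssim|S|$, and \eqref{eq:target} is proved.
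Since $q'$ ranges over the compact interval $[2,r']$, the constants can be taken
independent of $q$. \qed

\section{Auxiliary facts and examples}\label{sec:aux}

\subsection{Construction of $\psi$}\label{sec:bump}
Polynomials in $\rho^8$ are dense in $C[1/2,2]$ and $\phi\ne0$, so there is an
integer $n\ge1$ with $\int_0^\infty\phi(\rho e_1)\rho^{8n-1}\ud\rho\ne0$. Let
$\theta\in C_c^\infty(\{|x|<1\})$ be radial with integral $1$, and put
$\psi=\Delta^n[\varepsilon^{-d}\theta(\cdot/\varepsilon)]$ with
$\varepsilon\le1/4$. Then $\psi$ is radial, has the required support, and has
integral zero. Also
\[
c_\phi=\int_0^\infty\phi(\rho e_1)\,\rho^{8n-1}\,\widehat\theta(\varepsilon\rho e_1)^4\ud\rho ,
\]
which has a nonzero limit as $\varepsilon\to0$. Hence \eqref{eq:calderon} holds
for small $\varepsilon$.

\subsection{The term \eqref{eq:extra} can be infinite}\label{sec:example}
Let $\chi\in C_c^\infty(\{|\xi|<1\})$ with $\chi(0)=1$, and let
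$m(\xi)=\sum_{n\ge10}\chi(\xi-2^ne_1)$. Then $\phi\, m(t\cdot)$ vanishes for
$t\le1$. For $t>1$ it is a sum of $O(1)$ smooth bumps adapted to balls of radius
$1/t$, so its inverse Fourier transform is $O(t^{-d}(1+|x|/t)^{-d-1})$. By
Young's inequality,
\[
2^{\ell d(\frac1p-\frac1q)}\big\|[\phi\, m(t\cdot)]*\widehat{\Psi_\ell}\big\|_{M^{p\to q}}
\lesssim(2^\ell/t)^d(1+2^\ell/t)^{-d-1}.
\]
The sum in $\ell$ is bounded uniformly in $t$, so Theorem \ref{thm:large}
applies. On the other hand $M^{r\to r}\subset L^\infty$, so finiteness of
\eqref{eq:extra} would make the functions $\phi\, m(t\cdot)$ H\"older continuous
uniformly in $t$, which they are not.

\subsection{One lattice is not enough}\label{sec:lattice}
Let $p<q$ and $0\ne m\in C_c^\infty(\R^d\setminus\{0\})$. The kernel of $m(D)$
is real analytic, so there are test functions $f$ and $g$, supported in
$\{x_1<0\}$ and $\{x_1>0\}$ respectively, with $\inn{m(D)f}g\ne0$. Given a
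lattice, translate both functions by the same vector, so that the separating
hyperplane contains a face of a large cube $Q$ of the lattice. The pairing is
unchanged. Only cubes larger than $Q$ can meet both supports, and at most $2^d$
of each size do so. Every sparse form over this lattice is therefore
$O(|Q|^{1/q-1/p})$, which tends to zero as $|Q|\to\infty$.

\begin{thebibliography}{99}

\bibitem{BRS} D. Beltran, J. Roos and A. Seeger,
\emph{Endpoint sparse domination for classes of multiplier transformations},
Math. Z. \textbf{305} (2023); arXiv:2212.12437.

\bibitem{BRS-memoir} D. Beltran, J. Roos and A. Seeger,
\emph{Multi-scale sparse domination},
Mem. Amer. Math. Soc. \textbf{298} (2024), no.~1491.

\bibitem{BRS-BR} D. Beltran, J. Roos and A. Seeger,
\emph{Bochner--Riesz means at the critical index: weighted and sparse bounds},
arXiv:2309.13487.

\bibitem{BB} C. Benea and F. Bernicot,
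\emph{Conservation de certaines propri\'et\'es \`a travers un contr\^ole \'epars
d'un op\'erateur et applications au projecteur de Leray--Hopf},
Ann. Inst. Fourier \textbf{68} (2018), 2329--2379.

\bibitem{BM} C. Benea and C. Muscalu,
\emph{Multiple vector-valued, mixed norm estimates for Littlewood--Paley square
functions}, arXiv:1808.03248.

\bibitem{CDO} A. Culiuc, F. Di Plinio and Y. Ou,
\emph{Domination of multilinear singular integrals by positive sparse forms},
J. Lond. Math. Soc. \textbf{98} (2018), 369--392.

\bibitem{FS} C. Fefferman and E. M. Stein,
\emph{Some maximal inequalities},
Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{FJ} M. Frazier and B. Jawerth,
\emph{A discrete transform and decompositions of distribution spaces},
J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{Garsia} A. M. Garsia,
\emph{Martingale inequalities: seminar notes on recent progress},
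W. A. Benjamin, 1973.

\bibitem{Grafakos} L. Grafakos,
\emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.

\bibitem{Hedberg} L. I. Hedberg,
\emph{On certain convolution inequalities},
Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{Jawerth} B. Jawerth,
\emph{Some observations on Besov and Lizorkin--Triebel spaces},
Math. Scand. \textbf{40} (1977), 94--104.

\bibitem{Lacey} M. T. Lacey,
\emph{Sparse bounds for spherical maximal functions},
J. Anal. Math. \textbf{139} (2019), 613--635.

\bibitem{LN} A. K. Lerner and F. Nazarov,
\emph{Intuitive dyadic calculus: the basics},
Expo. Math. \textbf{37} (2019), 225--265.

\bibitem{Peetre} J. Peetre,
\emph{On spaces of Triebel--Lizorkin type},
Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem{Seeger} A. Seeger,
\emph{Remarks on singular convolution operators},
Studia Math. \textbf{97} (1990), 91--114.

\bibitem{Vybiral} J. Vyb\'iral,
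\emph{A new proof of the Jawerth--Franke embedding},
Rev. Mat. Complut. \textbf{21} (2008), 75--82.

\end{thebibliography}

\end{document}
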